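\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}

\title{$C_k$-Equivalence of Virtual Legendrian Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define Legendrian versions of the $C_k$-moves of Goussarov and Habiro. We show that for every $k$ the $C_k$-equivalence classes of virtual Legendrian links in a given homotopy class correspond bijectively to those of virtual framed links, and we prove an analogue in every cooriented contact $3$-manifold. The isomorphism of groups of Vassiliev invariants found by Cahn and Levi follows, now for links. The bijection carries more information: Vassiliev invariants of bounded order do not determine even the $C_2$-class of a virtual Legendrian knot. We also prove a virtual Bennequin inequality, which answers a question of Cahn and Levi.
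\end{abstract}

Throughout, manifolds and maps are smooth, surfaces are oriented, and contact structures are cooriented. Links are oriented and their components are ordered.

\section{Introduction}

This paper has two goals. The first is to show that virtual Legendrian links and virtual framed links become the same objects modulo $C_k$-moves, for every $k$. This statement concerns the links themselves, and it implies the theorem of Cahn and Levi \cite{CL} that the two theories have the same Vassiliev invariants. The second goal is to show that these invariants do not determine the $C_k$-classes, and that $C_k$-equivalence cannot be replaced by isotopy.

We begin with the objects involved. A cooriented wavefront on a surface $F$ lifts to a Legendrian link in the spherical cotangent bundle $ST^*F$. A \emph{virtual Legendrian link} is such a link up to Legendrian isotopy and the addition or removal of handles away from the front. Virtual framed links in $ST^*F$ are defined in the same way. Allowing crossing changes as well, which for fronts are the dangerous tangencies, gives the relation of \emph{homotopy}.

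A $C_1$-move is a crossing change, and a $C_{k+1}$-move is obtained from a $C_k$-move by replacing one strand with two clasped hooks. Goussarov \cite{Gu} and Habiro \cite{Ha} proved that two knots in $S^3$ are related by $C_{n+1}$-moves if and only if their Vassiliev invariants of order $\leq n$ agree. In Section \ref{moves} we run the same recursion on fronts to define Legendrian $C_k$-moves. Legendrian $C_k$-equivalence is generated by these moves and Legendrian isotopy. Stabilization is not allowed.

The comparison of Legendrian and framed knots has so far been made through invariants. Fuchs and Tabachnikov \cite{FT} identified the complex-valued Vassiliev invariants of the two kinds of knots in the standard $\R^3$. Goryunov \cite{Go} and Hill \cite{Hi} treated plane curves and plane fronts. Chernov \cite{Ch1} allowed any abelian coefficient group and a large class of contact manifolds, including all $ST^*F$. He then handled all cooriented contact manifolds, with pseudo-Legendrian knots in place of framed knots \cite{Ch2}. Cahn and Levi \cite{CL} proved the isomorphism for virtual knots. Our main theorem compares the links directly.

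\begin{thm}\label{main}
Let $\mathcal L$ be a homotopy class of virtual Legendrian links with any number of components, and let $\mathcal F$ be the homotopy class of virtual framed links containing it. For every $k\geq1$ the natural map $\mathcal L/C_k\to\mathcal F/C_k$ is a bijection.
\end{thm}

Thus every framed link in $\mathcal F$, however positive its framing, is $C_k$-equivalent to a Legendrian link. Two links in $\mathcal L$ that are $C_k$-equivalent as framed links are related by Legendrian $C_k$-moves and Legendrian isotopies.

In a general contact manifold one must record rotation as well as framing. The resulting objects are the \emph{formal links} of Section \ref{formal}. The following version needs no hypothesis on the manifold, and to our knowledge it is new already for knots in $\R^3$.

\begin{thm}\label{mainM}
In any cooriented contact $3$-manifold, and for every $k\geq 1$, the natural map from $C_k$-classes of Legendrian links to $C_k$-classes of formal links is a bijection.
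\end{thm}

The results of \cite{CL} on Vassiliev invariants are the one-component virtual case of the next consequence.

\begin{thm}\label{vass}
In the setting of Theorem \ref{main} or \ref{mainM}, let $\mathcal A$ be an abelian group. Restriction to Legendrian links is an isomorphism between the groups of $\mathcal A$-valued Vassiliev invariants of order $\leq n$. Its inverse sends $v$ to the invariant $K\mapsto v(L)$, where $L$ is any Legendrian link that is $C_{n+1}$-equivalent to $K$.
\end{thm}

\begin{cor}\label{GH}
Let $n\geq1$. Two Legendrian knots in the standard $\R^3$ are Legendrian $C_{n+1}$-equivalent if and only if all their Vassiliev invariants of order $\leq n$ agree.
\end{cor}

If Corollary \ref{GH} held for virtual knots, Vassiliev invariants would determine the classes in Theorem \ref{main}. It fails for every $n$.

\begin{thm}\label{fails}
For every $n\geq 1$ there are two homotopic virtual Legendrian knots on which all Vassiliev invariants of order $\leq n$ agree, for every coefficient group, and which are not $C_k$-equivalent for any $k\geq2$.
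\end{thm}

Cahn and Levi \cite[Section 10]{CL} asked whether every virtual framed knot has a Legendrian representative. The answer is no, so Theorem \ref{main} is false for isotopy classes.

\begin{thm}\label{benn}
For every virtual framed knot there is an integer $t_0$ such that adding more than $t_0$ positive twists to its framing gives a virtual framed knot with no Legendrian representative.
\end{thm}

As in \cite{FT,Ch1,CL}, we use the fact that Legendrian links become flexible after enough stabilizations. The new step is Proposition \ref{inverse}: a pair of opposite stabilizations can be undone, modulo Legendrian $C_k$-moves, by a connected sum. This is a Legendrian counterpart of the theorem that knots form a group modulo $C_k$-moves \cite{Gu,Ha}. The proof iterates a Whitehead doubling operation. It is well known that iterated Whitehead doubles are invisible to Vassiliev invariants of low order \cite{Lin}, and that positive doubles often have Legendrian representatives with $tb=1$ \cite{Ru}. What we need is that the move can be made on a straight Legendrian arc, with no stabilization to spare.

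As in Habiro's theory, our moves may involve parallel copies of a strand. For smooth links the copies are unnecessary. We have not decided the corresponding Legendrian question.

\begin{question}
Is Legendrian $C_k$-equivalence generated by the moves that have exactly $k+1$ strands?
\end{question}

\section{Virtual Legendrian, Framed and Formal Links}\label{formal}

\subsection{Formal links}
Let $(M,\xi)$ be a contact $3$-manifold, oriented by $\xi$, and let $R$ be a vector field positively transverse to $\xi$. A \emph{formal link} is a link $K$ with a framing vector field $\nu$ and a nowhere zero section $\tau$ of $\xi$ along $K$. We impose the \emph{parity condition} that the $2$-frames $(\dot K,\nu)$ and $(\tau,R)$ be homotopic along each component. The space of $2$-frames in $\R^3$ has fundamental group $\Z/2$, so one twist of $\nu$, or one turn of $\tau$, destroys or restores this condition.

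A \emph{formal isotopy} is a path of formal links, and a \emph{formal homotopy} is a path of such triples in which $K$ is only immersed. A Legendrian link $L$ has natural formal data $\iota(L)=(L,R,\dot L)$.

\subsection{Virtual links}
An orientation preserving embedding of surfaces $\varphi:F\to F'$ induces a contact embedding $\varphi_*:ST^*F\to ST^*F'$. Following \cite{CL}, a virtual Legendrian, framed or formal link is a pair $(F,K)$, with $F$ compact and $K$ in the interior of $ST^*F$. It is considered up to isotopy of the appropriate kind and the relation $(F,K)\sim(F',\varphi_*K)$.

The fiber direction trivializes $\xi$ on $ST^*F$, and $\varphi_*$ respects this trivialization. So $\tau$ is determined up to homotopy by one \emph{rotation number} for each component. For a Legendrian knot this is the Maslov number of \cite{CL}, up to normalization. A virtual formal link is therefore a virtual framed link together with rotation numbers of prescribed parities.

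From now on $\bL$ and $\bF$ denote the sets of isotopy classes of Legendrian and of formal links with $m$ components. They may be taken either in a fixed $(M,\xi)$ or in the virtual category. Sections \ref{moves}--\ref{bijection} apply to both cases.

\subsection{Stabilization}
The stabilizations $S_\pm$ insert a zigzag in a component of a Legendrian link. Each adds one negative twist to $\nu$ and $\pm1$ turn to $\tau$. On $\bL$, let $s_i$ be $S_+S_-$ applied to the $i$-th component. On $\bF$, let $s_i$ add two negative twists to the framing of that component. Put $s=s_1\cdots s_m$. Then $\iota s_i=s_i\iota$, and $s_i$ is a bijection of $\bF$.

\section{Legendrian $C_k$-Moves}\label{moves}

\subsection{Fronts as words}
We draw fronts in the $xz$-plane for the structure $\ker(dz-y\,dx)$ on $\R^3$. Number the strands of a front from the top, and read it from left to right. Write $\ell_i$ for a left cusp whose branches become strands $i$ and $i+1$, write $r_i$ for a right cusp joining these strands, and write $\sigma_i$ for their crossing. The empty word is $1$, and $\cong$ denotes Legendrian isotopy. Besides planar isotopy we use the Reidemeister moves
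\begin{equation}\label{reid}
\ell_{i+1}\sigma_ir_{i+1}\cong1,\qquad \ell_{i+1}\cong\ell_i\sigma_{i+1}\sigma_i,\qquad \sigma_i\sigma_{i+1}r_i\cong r_{i+1}.
\end{equation}
Deleting a subword $\sigma_i^2$ is a dangerous tangency, that is, a Legendrian crossing change.

On two strands, define the \emph{clasp} $C=\ell_2\sigma_1\sigma_3r_2$ and the \emph{open clasp} $O=r_1\ell_1$. Each consists of two hooks. They differ by one crossing change, because
\begin{equation}\label{clasp}
C\cong\ell_1\sigma_2\,\sigma_1^2\,\sigma_3r_2\qquad\text{and}\qquad \ell_1\sigma_2\sigma_3r_2\cong\ell_1r_3\cong O.
\end{equation}

\subsection{Satellites}\label{sat}
A Legendrian curve has a standard neighborhood, identified with a neighborhood of the zero section in its $1$-jet space. This neighborhood can be carried along any Legendrian isotopy. A Legendrian pattern can be squeezed into it and translated along the curve. The resulting satellite depends, up to isotopy, only on the isotopy class of the curve and not on the position of the pattern; see \cite{NT}. We use two instances.

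A \emph{long knot} is a Legendrian line in $\R^3$ that agrees with the $x$-axis outside a compact set. It can be inserted in any component of a Legendrian link. Insertions are well defined on $\bL$, and they commute with each other and with stabilizations.

The \emph{double} of a strand in $\R^3$ is its union with its translate by a small $\varepsilon$ in the $z$-direction. The \emph{clasped double} is obtained by inserting $C$ in the double at a regular point of the front. This description is valid on branches directed either way, since $C$ is symmetric under reflection in a vertical line. We take $\varepsilon$ as small as each argument requires. Decreasing it changes the links in question only by isotopy.

\subsection{The moves}
A \emph{box} is a product of three compact intervals in $\R^3$. A \emph{tangle} is a union of disjoint Legendrian arcs in a box, ending on the two faces on which $x$ is constant. Isotopies of tangles are fixed near the boundary. A move will be a pair $(T,T')$ of tangles that agree near the boundary. Strands of $T$ and $T'$ are matched by their endpoints, and matched strands have the same color.

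\begin{defin}\label{defmove}
A \emph{Legendrian $C_1$-move} is a pair of two-strand tangles whose fronts are graphs related by one dangerous tangency. The two strands have different colors. Further moves are produced by the following operations, performed on $T$ and $T'$ together.
\begin{enumerate}
\item[(a)] Double any set of strands, the copies inheriting their colors. This turns a $C_k$-move into a $C_k$-move.
\item[(b)] Proceed as in (a), but use the clasped double for one strand which is the only strand of its color. Give one of its two hooks a new color. This turns a $C_k$-move into a $C_{k+1}$-move.
\end{enumerate}
A move is applied to a link through a contact embedding of its box, whose image meets the link exactly in $T$ or in $T'$.
\end{defin}

A $C_k$-move has $k+1$ colors, and it is Brunnian in the following sense.

\begin{lem}\label{brunn}
If all strands of any one color are deleted from a Legendrian $C_k$-move $(T,T')$, the remaining tangles are Legendrian isotopic. In particular, this holds for any single strand taken alone and, if $k\geq2$, for any two strands.
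\end{lem}

\begin{proof}
For a $C_1$-move, interpolate linearly between the two remaining graphs. Now suppose that the claim holds for some move, and apply (a) or (b). If the deleted color is not that of a newly created hook, apply the satellite construction to the old isotopy. Otherwise, retract the other hook along the old strand until it is a short arc near the boundary, where the tangles agree. The rest is obtained by doubling strands of the old tangles with that strand deleted, and these are isotopic by hypothesis.
\end{proof}

A \emph{smooth $C_k$-move} is the underlying move of a Legendrian one, applied through any orientation preserving embedding of the box. Those obtained by doubling one strand at a time using (b) are the $C_k$-moves of Habiro's recursive definition \cite[Section 1]{TY}. The others are surgeries on tree claspers whose leaves meet several strands, and they generate the same relation \cite[Section 3]{Ha}.

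A \emph{framed} or \emph{formal $C_k$-move} is a smooth one with two further properties. The data outside the ball are unchanged. Each strand, taken alone, is framed or formally isotopic to its replacement, within the ball and relative to its ends. This rule determines the new data up to homotopy, since in a ball the twisting of $\nu$ and the turning of $\tau$ relative to the ends are isotopy invariants.

In each category, \emph{$C_k$-equivalence} is generated by isotopy and $C_k$-moves, and is written $\sim_k$. For virtual links a move may be made on any representative. By Lemma \ref{brunn}, a Legendrian $C_k$-move is a formal $C_k$-move, so $\iota$ induces a map $\bL/C_k\to\bF/C_k$. Moving all strands at once by their individual isotopies shows that a $C_k$-move preserves the homotopy class. Conversely, a generic homotopy is a sequence of isotopies and crossing changes. So $C_1$-equivalence is homotopy.

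\section{Vassiliev Invariants}

In any of our categories, an invariant with values in an abelian group has \emph{order $\leq n$} if its signed sum over the resolutions of any link with $n+1$ transverse double points is zero.

\begin{lem}\label{invisible}
A Vassiliev invariant of Legendrian links of order $\leq k-1$ is unchanged by Legendrian $C_k$-moves.
\end{lem}

\begin{proof}
Take a tangle and $k$ Legendrian homotopies of it, supported in disjoint balls and each ending at an embedded tangle. For $I\subset\{1,\dots,k\}$, let $T_I$ be the result of performing the homotopies indexed by $I$. Let $\mathcal J_k$ be the group generated by all sums $\sum_I(-1)^{|I|}T_I$, inside the free abelian group on isotopy classes of tangles. Breaking each homotopy into crossing changes expresses such a sum through signed sums of resolutions of tangles with $k$ double points. So it suffices to show that $T-T'\in\mathcal J_k$ for every $C_k$-move.

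We use induction, the case of a single tangency being clear. Doubling carries homotopies in disjoint balls to homotopies in disjoint balls, so operation (a) preserves $\mathcal J_k$. Let $D_C$ denote operation (b), and let $D_O$ denote the same operation with $O$ in place of $C$. By \eqref{clasp} the two differ by a homotopy in one further ball. Hence $D_C-D_O$ maps $\mathcal J_k$ into $\mathcal J_{k+1}$. Retracting both hooks and applying Lemma \ref{brunn} gives $D_OT\cong D_OT'$. Therefore
\[
D_CT-D_CT'=(D_C-D_O)(T-T')\in\mathcal J_{k+1}.\qedhere
\]
\end{proof}

\section{Stable Legendrian Isotopy}

We use the following theorem, proved by Fuchs and Tabachnikov \cite{FT} in $\R^3$ and by Ding and Geiges \cite[Section 4]{DG} in general.

\begin{thm}\label{ftdg}
Two smoothly isotopic oriented Legendrian knots in a contact $3$-manifold become Legendrian isotopic after each is stabilized finitely many times.
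\end{thm}

The lemmas of this section adapt arguments of \cite{FT,Ch1,CL} to links.

\begin{lem}\label{approx}
Let $K$ be a formal link in $M$, possibly with transverse double points, and let $U$ be a neighborhood of $K$. Let $B$ be a possibly empty union of disjoint balls that contains the double points and meets $K$ in arcs. Suppose that near $B$ the link $K$ is Legendrian and carries its natural data.

Then for every large $N$ there is a Legendrian link $L\subset U$, agreeing with $K$ in $B$, such that $\iota(L)$ is formally isotopic to $s^NK$ in $U$. The relation $\iota(L)=s^NK$ persists if the arcs in $B$ are replaced, in both links, by other Legendrian arcs with the same ends.
\end{lem}

\begin{proof}
Make $K$ Legendrian by a $C^0$-small isotopy supported outside $B$ \cite[Section 3.3]{Ge}. On a given component, the natural data of the result differ from the data carried over from $K$ by $t$ twists of $\nu$ and $\rho$ turns of $\tau$, all located outside $B$. Both sets of data satisfy the parity condition, so $t+\rho$ is even. Apply $(2N+t-\rho)/2$ positive and $(2N+t+\rho)/2$ negative stabilizations outside $B$. The discrepancy becomes $-2N$ twists and no turns. The last assertion holds because nothing was changed in $B$.
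\end{proof}

\begin{lem}\label{stable}
If $L,L'\in\bL$ and $\iota(L)=\iota(L')$, then $s^NL=s^NL'$ for all large $N$.
\end{lem}

\begin{proof}
First consider two formally isotopic Legendrian knots $\lambda,\lambda'$ in an open contact solid torus $V$. By Theorem \ref{ftdg}, $S_+^aS_-^b\lambda\cong S_+^{a'}S_-^{b'}\lambda'$ in $V$ for some $a,b,a',b'$. Comparing self-linking numbers under a smooth embedding $V\subset\R^3$ gives $a+b=a'+b'$. Comparing rotation numbers in a trivialization of $\xi$ over $V$ gives $a-b=a'-b'$. So $a=a'$ and $b=b'$, and further stabilization gives $s^N\lambda\cong s^N\lambda'$ in $V$ for all large $N$.

Next let $K_t$ be a formal isotopy from $\iota(L)$ to $\iota(L')$ in a fixed $M$. Choose $0=t_0<\dots<t_q=1$ and open sets $U_1,\dots,U_q$ as follows. Each $U_h$ is a disjoint union of $m$ open solid tori, and for $t\in[t_{h-1},t_h]$ the $i$-th of these contains the $i$-th component of $K_t$. For large $N$ and $0<h<q$, Lemma \ref{approx} gives a Legendrian link $L_h$ formally isotopic to $s^NK_{t_h}$ in $U_h\cap U_{h+1}$. Put $L_0=s^NL$ and $L_q=s^NL'$. Then $L_{h-1}$ and $L_h$ are formally isotopic in $U_h$. Applying the first case in each solid torus proves the lemma in $M$.

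Finally, in the virtual case $\iota(L)$ and $\iota(L')$ are joined by a finite sequence $(F_h,K_h)$ of formal links. Consecutive terms are related by an isotopy or by an embedding of surfaces. Choose Legendrian links $L_h$ formally isotopic to $s^NK_h$ in $ST^*F_h$, the first and last being $s^NL$ and $s^NL'$. Consecutive $L_h$ are formally isotopic over the larger of their two surfaces, where the previous case applies.
\end{proof}

\begin{lem}\label{realize}
Suppose that $K,K'\in\bF$ differ by a formal $C_k$-move. For every large $N$ there are $L,L'\in\bL$ that differ by a Legendrian $C_k$-move and satisfy $\iota(L)=s^NK$ and $\iota(L')=s^NK'$.
\end{lem}

\begin{proof}
The move is given by a Legendrian model $(T,T')$ and an orientation preserving embedding of its box. The contact dilations $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ shrink the box into a Darboux chart. Any two orientation preserving embeddings of a ball in a connected manifold are isotopic. So after an ambient isotopy we may assume that the given embedding is contact.

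Homotope $\nu$ and $\tau$ so that $K$ carries the natural data along $T$. By Lemma \ref{brunn} and the rule defining formal moves, we may then take $K'$ to carry the natural data along $T'$. Apply Lemma \ref{approx}, with $B$ the image of the box.
\end{proof}

\section{Construction of the Bijection}\label{bijection}

Everything now reduces to the following statement, which we prove in Section \ref{whitehead}. For a long knot $J$ we write $sJ=S_+S_-J$.

\begin{prop}\label{inverse}
For every $k\geq1$ there is a long knot $J_k$ such that, up to Legendrian isotopy, the straight line and $sJ_k$ differ by one Legendrian $C_k$-move.
\end{prop}

Fix $k$, and let $j:\bL\to\bL$ insert one copy of $J_k$ in each component. Both $s$ and $j$ respect $\sim_k$, since they can be performed outside the box of a move. Shrink the move and the isotopies of Proposition \ref{inverse} into a Darboux chart in which a given component is the $x$-axis. Doing this for each component gives
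\begin{equation}\label{sj}
sjL=jsL\sim_kL\qquad\text{for all }L\in\bL.
\end{equation}
So $s$ is a bijection of $\bL/C_k$. It is also a bijection of $\bF/C_k$, since twists can be added or removed outside the ball of a move.

\begin{thm}\label{general}
In a fixed contact manifold, and in the virtual category, the map $\iota:\bL/C_k\to\bF/C_k$ is a bijection.
\end{thm}

\begin{proof}
Let $K\in\bF$. Lemma \ref{approx} gives $L$ and $N$ with $\iota(L)=s^NK$. By \eqref{sj},
\begin{equation}\label{surj}
\iota(j^NL)=s^{-N}\iota(s^Nj^NL)\sim_ks^{-N}\iota(L)=K.
\end{equation}
This proves surjectivity.

Now suppose that $\iota(L)=K_0,K_1,\dots,K_q=\iota(L')$ is a sequence in $\bF$ whose consecutive terms differ by a $C_k$-move. For large $N$, Lemma \ref{realize} gives Legendrian links $A_h\sim_kA_h'$ with $\iota(A_h)=s^NK_{h-1}$ and $\iota(A_h')=s^NK_h$. Each of the pairs
\[
(s^NL,A_1),\quad(A_1',A_2),\quad\dots,\quad(A_q',s^NL')
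\]
consists of two links with the same image in $\bF$. By Lemma \ref{stable}, some power $s^{N'}$ makes the two members of each pair equal. Hence $s^{N+N'}L\sim_ks^{N+N'}L'$. Since $s$ is a bijection of $\bL/C_k$, we get $L\sim_kL'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainM}]
Theorem \ref{mainM} is contained in Theorem \ref{general}. For Theorem \ref{main}, equip every link in $\mathcal F$ with the rotation numbers of $\mathcal L$. The parity condition is preserved by framed homotopy. So this identifies $\mathcal F$ with one formal homotopy class, and framed $C_k$-moves with formal ones. By the case $k=1$ of Theorem \ref{general}, the preimage of this class in $\bL$ is exactly $\mathcal L$. Since $C_k$-moves preserve homotopy classes, the bijection restricts to $\mathcal L/C_k\to\mathcal F/C_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vass}]
Put $k=n+1$. An invariant of order $\leq n$ may be prescribed independently on each homotopy class, so it suffices to treat $\bL$ and $\bF$.

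Let $w$ be an invariant of $\bF$ of order $\leq n$. For every $N$, the invariant $w\circ s^{-N}\circ\iota$ of $\bL$ has order $\leq n$. Lemmas \ref{realize} and \ref{invisible} then show that $w$ is unchanged by formal $C_k$-moves. By Theorem \ref{general}, $w$ is determined by its restriction, through the stated formula.

Conversely, let $v$ be an invariant of $\bL$ of order $\leq n$. By Lemma \ref{invisible} and Theorem \ref{general}, $v=w\circ\iota$ for a function $w$ on $\bF/C_k$. Let $K$ be a formal link with $n+1$ transverse double points. After an isotopy it is Legendrian, with its natural data, near these points. Lemma \ref{approx} gives a singular Legendrian link $L$ whose resolutions satisfy $\iota(L_\epsilon)=s^NK_\epsilon$. By \eqref{surj}, $w(K_\epsilon)=v(j^NL_\epsilon)$. The links $j^NL_\epsilon$ are the resolutions of one singular Legendrian link, so the signed sum of these values is zero. Hence $w$ has order $\leq n$.
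\end{proof}

\begin{proof}[Proof of Corollary \ref{GH}]
One direction is Lemma \ref{invisible}. For the other, suppose that the invariants of order $\leq n$ of $L$ and $L'$ agree. Then $L$ and $L'$ have the same rotation number and the same self-linking number, as these have orders $0$ and $1$. By the theorem of Goussarov and Habiro, the underlying knots are related by $C_{n+1}$-moves. Carry the formal data of $L$ along these moves. The rotation and self-linking numbers are preserved, by the preceding proof, so we arrive at $\iota(L')$. Now apply Theorem \ref{general}.
\end{proof}

\section{Proof of Proposition \ref{inverse}}\label{whitehead}

For a long knot $P$, let $\widehat P$ be the clasped double of a compact part of $P$ outside which $P$ is straight. Define the long knot
\[
W(P)=\ell_2\cdot\widehat P\cdot r_2,
\]
where $\widehat P$ occupies the top two strands. Thus the two ends of the lower copy of $P$ are joined by an arc passing underneath, which we call the \emph{bottom arc}. This is a Whitehead double of $P$. By Section \ref{sat}, its isotopy class depends only on that of $P$, and not on the position of the clasp.

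\begin{lem}\label{W1}
$W(1)\cong1$.
\end{lem}

\begin{proof}
Planar isotopy gives $\ell_2\ell_2\cong\ell_2\ell_4$ and $r_2r_2\cong r_4r_2$. Using the first move in \eqref{reid} twice,
\[
W(1)=\ell_2\ell_2\sigma_1\sigma_3r_2r_2\cong\ell_2\sigma_1(\ell_4\sigma_3r_4)r_2\cong\ell_2\sigma_1r_2\cong1.\qedhere
\]
\end{proof}

\begin{lem}\label{Ws}
For every long knot $J$ there is a long knot $J'$ with $W(sJ)\cong sJ'$.
\end{lem}

\begin{proof}
The zigzags $Z=\ell_1r_2$ and $Z^*=\ell_2r_1$ are the two stabilizations, so $sJ\cong ZJZ^*$. Their doubles are
\[
\ell_1\ell_3\sigma_2\sigma_4r_5r_3\qquad\text{and}\qquad\ell_3\ell_5\sigma_4\sigma_2r_3r_1.
\]
Placing the clasp on $J$, we obtain
\[
W(sJ)\cong\ell_2\cdot\ell_1\ell_3\sigma_2\sigma_4r_5r_3\cdot\widehat J\cdot\ell_3\ell_5\sigma_4\sigma_2r_3r_1\cdot r_2.
\]
The two branches of the initial cusp $\ell_2$ lie below everything involved in $\ell_1\ell_3\sigma_2\sigma_4$. So this cusp slides to the right past those letters, where it becomes $\ell_6$. Symmetrically, the final cusp $r_2$ slides to the left past $\sigma_4\sigma_2r_3r_1$ and becomes $r_6$. This planar isotopy gives
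\[
W(sJ)\cong\ell_1\ell_3\sigma_2\sigma_4\,(\ell_6r_5)\,r_3\cdot\widehat J\cdot\ell_3\,(\ell_5r_6)\,\sigma_4\sigma_2r_3r_1.
\]
The subwords in parentheses are a copy of $Z^*$ and a copy of $Z$, at the two ends of the bottom arc. That arc is traversed in a single direction, so they are stabilizations of opposite signs. Deleting them defines $J'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
We construct fronts $P_k\cong1$ and $P_k'\cong sJ_k$ that agree outside a rectangle. Inside it they will form a Legendrian $C_k$-move in which some strand is the only one of its color.

For $k=1$, put
\[
P_1=\ell_2\cdot\ell_1\sigma_2\sigma_1^2\sigma_3r_2\cdot r_2,\qquad P_1'=\ell_2\cdot\ell_1\sigma_2\sigma_3r_2\cdot r_2.
\]
By \eqref{clasp} and Lemma \ref{W1}, $P_1\cong W(1)\cong1$ and $P_1'\cong\ell_2r_1\ell_1r_2=Z^*Z$. So we may take $J_1=1$. This is the homotopy used in \cite{FT} to create two zigzags.

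Given $P_k$ and $P_k'$, put $P_{k+1}=W(P_k)$ and $P_{k+1}'=W(P_k')$. In both fronts, place the clasp inside the rectangle, on the strand that is alone in its color. The new fronts agree outside the rectangle. Inside it, operation (b) has been applied with all strands doubled. So they differ by a $C_{k+1}$-move, in which each new hook is alone in its color. By Lemma \ref{W1}, $P_{k+1}\cong W(1)\cong1$. By Lemma \ref{Ws}, $P_{k+1}'\cong W(sJ_k)\cong sJ_{k+1}$ for some long knot $J_{k+1}$.
\end{proof}

\section{Proof of Theorem \ref{fails}}

\subsection{Invariants of $C_2$-equivalence}
We use the intersection numbers of the loops based at the crossings of a curve. This idea appears in Turaev's work on virtual strings \cite{Tu}, and Satoh and Wada \cite{SW} use it to obstruct delta moves between long virtual knots. The sign $\eta$ below is a form of Johnson's construction \cite{Jo}.

Let $g$ be a loop in $ST^*F$ whose projection is a generic immersion with $d$ double points. Let $\omega$ be the number of turns of its covector relative to the conormal of the projection. Put $\eta(g)=(-1)^{d+\omega}$. Creating a kink changes both $d$ and $\omega$ by one. The other Reidemeister moves preserve $\omega$ and the parity of $d$. So $\eta$ is an invariant of free homotopy. It is preserved by embeddings of surfaces, and it changes sign when $g$ is multiplied by the fiber.

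Let $K$ be a knot in $ST^*F$ with generic projection, of homology class $c\in H_1(F)$. Consider an ordered pair $(p,q)$ of distinct points of $K$ in the same fiber. Let $g_{pq}$ be the loop that follows $K$ from $p$ to $q$ and returns along the fiber in the positive direction. Let $a_{pq}\in H_1(F)$ be the class of its projection. Let $e_{pq}=\pm1$ be the orientation of the projected velocities at $p$ and $q$. Define
\[
u(K)=\sum_{a_{pq}\cdot c=1}e_{pq}\,\eta(g_{pq})\,[a_{pq}]=\sum_au_a[a]\ \in\ \Z[H_1(F)],
\]
and for $h\geq1$ put
\[
\Phi_h(K)=\sum u_{a_1}\cdots u_{a_h},
\]
summed over all $h$-tuples of classes with $a_i\cdot a_{i+1}=1$ for $1\leq i<h$.

\begin{lem}\label{phi}
Each $\Phi_h$ is invariant under virtual isotopy and under $C_k$-moves with $k\geq2$.
\end{lem}

\begin{proof}
Follow a generic isotopy of $K$. A kink in the projection has $a_{pq}\in\{0,c\}$ and is not counted. The two crossings born in a second Reidemeister move have homotopic loops and opposite signs $e_{pq}$. A third move changes nothing. So $u$ is an isotopy invariant. An embedding of surfaces pushes $u$ forward and preserves intersection numbers. Since $\Phi_h$ is the value of a multilinear form defined by these numbers, it is preserved too.

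In a crossing change, $q$ passes $p$ in the fiber, so $\eta(g_{pq})$ and $\eta(g_{qp})$ change sign. The double point divides the knot into two loops. Their classes $a$ and $c-a$ have opposite intersection numbers with $c$. If one of these loops $g$ has class $a$ with $a\cdot c=1$, then
\begin{equation}\label{jump}
u(K_+)-u(K_-)=\pm2\,\eta(g)\,[a],
\end{equation}
where the sign depends only on orientation conventions. If neither does, $u$ is unchanged.

Now realize a $C_k$-move, $k\geq2$, by a generic homotopy inside its ball. A crossing change of a strand with itself has a contractible loop and contributes nothing. All crossing changes between two given strands have homotopic loops, since the ball is simply connected. Their signed count is the change in the linking number of these strands, which is zero by Lemma \ref{brunn}. So $u$ is unchanged.
\end{proof}

\subsection{A family of knots}
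Let $\bb=(b_1,b_2,\dots)$ be a finite sequence of positive integers, with sum $|\bb|$. Divide $\{1,\dots,|\bb|\}$ into consecutive blocks of sizes $b_1,b_2,\dots$. Take oriented simple closed curves $c,a_1,\dots,a_{|\bb|}$ with only the following crossings.
\begin{itemize}
\item Each $a_i$ meets $c$ once, at a point $p_i$, with $a_i\cdot c=1$. The points $p_i$ occur in order along $c$.
\item If $i$ and $i+1$ lie in one block, then $a_i$ meets $a_{i+1}$ once, with $a_i\cdot a_{i+1}=1$.
\end{itemize}
Along $a_i$, those crossings that are present occur in the cyclic order $c,a_{i-1},a_{i+1}$. These data determine a surface $F_\bb$, a regular neighborhood of the curves. For $I\subset\{1,\dots,|\bb|\}$, the neighborhood of $c\cup\bigcup_{i\in I}a_i$ is $F_{\bb|I}$. Here $\bb|I$ lists the lengths of the maximal runs of consecutive elements of $I$ that lie within a block.

The conormal lifts $\bar c,\bar a_i\subset ST^*F_\bb$ are disjoint. For each $i$, push a thin finger out of $\bar c$ just after $p_i$. It runs along the fiber to $\bar a_i$, once around $\bar a_i$, and back along the fiber. It then passes through $\bar c$ just before $p_i$, making one crossing change. Use the same model, fixed once in $F_{(1)}$, for every finger. The fingers are disjoint, because each lies near the union of $\bar a_i$ and the fiber over $p_i$. Carrying along the formal data of $\bar c$, we obtain a virtual formal knot $K_\bb$. All these knots are homotopic to $\bar c$.

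If only the crossing changes indexed by $I$ are made, the other fingers retract, and the result is $K_{\bb|I}$.

We have $u(\bar c)=0$, and one loop of the $i$-th double point has class $a_i$. By \eqref{jump}, $u(K_\bb)=2\delta\sum_i[a_i]$, where $\delta=\pm1$ depends only on the model finger. Also, $a_i\cdot a_{i'}=1$ exactly when $i'=i+1$ and both lie in one block. Hence
\[
\Phi_h(K_\bb)=(2\delta)^h\sum_i\max(b_i-h+1,\,0).
\]
Taking second differences in $h$ of the last sum recovers the number of $b_i$ equal to any given integer. So the invariants $\Phi_h$ determine $\bb$ up to order.

\begin{proof}[Proof of Theorem \ref{fails}]
Let $w$ be an invariant of virtual formal knots of order $\leq n$, and put
\[
\Delta(\bd)=\sum_{I\subset\{1,\dots,|\bd|\}}(-1)^{|\bd|-|I|}\,w(K_{\bd|I}).
\]
Up to sign, this is the signed sum over the resolutions of a knot with $|\bd|$ double points. So it vanishes when $|\bd|>n$. Inclusion and exclusion gives
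\[
w(K_\bb)=\sum_{|\bd|\leq n}\#\{I:\ \bb|I=\bd\}\;\Delta(\bd).
\]
Counting the empty sequence, there are $2^n$ sequences $\bd$ in this sum. Their coefficients do not depend on $w$.

Let $\bb$ range over the $2^Q$ strictly increasing sequences with entries in $\{1,\dots,Q\}$. Then $|\bb|\leq Q^2$, so each coefficient is at most $Q^{2n}$. There are therefore at most $(Q^{2n}+1)^{2^n}$ possible lists of coefficients, which is less than $2^Q$ for large $Q$. So two distinct increasing sequences $\bb,\bb'$ have the same list. All invariants of order $\leq n$ agree on $K_\bb$ and $K_{\bb'}$, while some $\Phi_h$ separates them.

By Theorem \ref{general}, these knots are $C_{n+1}$-equivalent to virtual Legendrian knots $L$ and $L'$, which are Legendrian homotopic by the case $k=1$. By Theorem \ref{vass}, the Vassiliev invariants of order $\leq n$ of $L$ and $L'$ agree. By Lemma \ref{phi}, some $\Phi_h$ still separates $L$ and $L'$, so they are not $C_k$-equivalent for any $k\geq2$.
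\end{proof}

\section{Proof of Theorem \ref{benn}}

In this section all links are knots, and representatives are taken on closed connected surfaces. A \emph{destabilization} cuts the surface along a simple closed curve that misses the projection of the knot, and caps off the piece containing the projection. It is \emph{trivial} if the curve bounds a disk missing the projection. A Legendrian knot is \emph{irreducible} if it admits only trivial destabilizations, even after Legendrian isotopy.

We use the following result of Chernov and Sadykov \cite[Theorem 1]{CS}. The covering argument in Lemma \ref{cover} is also adapted from their paper.

\begin{thm}\label{cs}
A virtual Legendrian knot has an irreducible representative, unique up to Legendrian isotopy and orientation preserving diffeomorphism of the surface. It can be reached from any representative by Legendrian isotopies and destabilizations.
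\end{thm}

Call a framed knot $(F,K)$ \emph{realizable} if it is framed isotopic, within $ST^*F$, to a Legendrian knot. Write $K^t$ for $K$ with $t$ positive twists added.

\begin{lem}\label{cover}
A destabilization of a realizable framed knot is realizable.
\end{lem}

\begin{proof}
A trivial destabilization changes $(F,K)$ only by a diffeomorphism. Otherwise, let $F_1$ be the component of the complement of the curve that contains the projection of $K$. Then $F\neq S^2$, and $\pi_1F_1$ injects into $\pi_1F$. The corresponding cover $\widetilde F$ is a copy of $F_1$ with collars attached. So there is an embedding $\widetilde F\to F_1$ that is the identity near the projection of $K$. Lift the isotopy from $K$ to a Legendrian knot into $ST^*\widetilde F$, and push it forward by this embedding.
\end{proof}

\begin{lem}\label{bound}
For a fixed framed knot $(F,K)$, the integers $t$ for which $(F,K^t)$ is realizable are bounded above.
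\end{lem}

\begin{proof}
Bennequin's inequality \cite{Be} gives $tb\leq2g-1$ for a Legendrian knot of genus $g$ in the standard $\R^3$ or $S^3$. If $F=S^2$, then $ST^*F$ is double covered by the standard $S^3$. Isotopies lift, and $t$ twists on $K$ give $t$ or $2t$ twists on a component of its preimage. So $t$ is bounded above.

If $F\neq S^2$, pass to the cover $\widetilde F$ corresponding to the cyclic group generated by the projection of $K$. The knot lifts to a closed knot $\widetilde K$, and any isotopy of $K$ lifts to one of $\widetilde K$. The surface $\widetilde F$ is a plane or an open annulus, so $ST^*\widetilde F$ embeds in $ST^*\R^2$, which is contactomorphic to $J^1(S^1)$. Fix a standard neighborhood of a Legendrian unknot in $\R^3$. Fiberwise dilations of $J^1(S^1)$ push any compact set into it, and the resulting framed knot type of $\widetilde K$ does not depend on the dilation. Bennequin's inequality again bounds $t$.
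\end{proof}

\begin{proof}[Proof of Theorem \ref{benn}]
Represent the given virtual framed knot by $(F_0,K)$, with $F_0$ of least possible genus. This genus does not depend on the framing. Suppose that $(F_0,K^t)$ is virtually framed isotopic to a Legendrian knot $(F,L)$. Give $K^t$ the rotation number of $L$.

By Lemmas \ref{approx} and \ref{stable}, for large $N$ there is a Legendrian knot $L_0\subset ST^*F_0$ with two properties. It is framed isotopic to $K^{t-2N}$ in $ST^*F_0$, and it is virtually Legendrian isotopic to $s^NL$. A nontrivial destabilization would lower the genus, so $L_0$ is irreducible. By Theorem \ref{cs}, a sequence of Legendrian isotopies, destabilizations and diffeomorphisms takes $s^NL$ to $L_0$.

Add $2N$ positive twists to the framing of every knot in this sequence. The first knot is then framed isotopic to $L$, so it is realizable. By Lemma \ref{cover} the last knot is realizable too, and it is framed isotopic to $(F_0,K^t)$. Lemma \ref{bound} now bounds $t$ in terms of $(F_0,K)$ alone.
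\end{proof}

\begin{rem}
Since $K^{2t}$ is homotopic to $K$, Theorem \ref{benn} shows that for knots the map $\mathcal L\to\mathcal F$ is never surjective on isotopy classes. It need not be injective either. Place Chekanov's two formally isotopic knots \cite{Chek} in a Darboux chart of $ST^*S^2$. They remain distinct there, as one sees by lifting to $S^3$. By Theorem \ref{cs} they are distinct as virtual Legendrian knots.
\end{rem}

\end{document}
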